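\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hyphens]{url}
\usepackage[breaklinks]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lm}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ser}{K\langle\!\langle \Sigma \rangle\!\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{The Equations of a GF(2)-grammar Define a Semifir}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
GF(2)-grammars are systems of polynomial equations in noncommuting variables, and an emptiness test for them would decide the equivalence of unambiguous grammars. We study the identities that follow from such a system by the ring axioms and Arden's rule. For every grammar, with weights in any field, the resulting algebra is shown to be a semifir: all its finitely generated one-sided ideals are free. In particular, it has no zero divisors and embeds in a skew field, although it does not always embed in the ring of power series. We also describe the true but unprovable identities, modulo products of two such identities, and give finite certificates for identities that come with an explicit bound on the length of a counterexample. The emptiness and equivalence problems are not settled here. They are reduced to a finiteness conjecture.
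\end{abstract}

\sloppy

\section{Introduction}\label{intro}

GF(2)-grammars were introduced by Bakinova et al.~\cite{gf2}. They look like ordinary context-free grammars, but a string belongs to the language when it has an odd number of parse trees. In other words, their languages are the algebraic power series in noncommuting variables over the field $\F$. Makarov~\cite{makarov} used this point of view to study bounded languages and inherent ambiguity, and Makarov and Movsin~\cite{movsin} sharpened his results.

The largest question left open in~\cite{makarov} is whether the emptiness of a GF(2)-grammar is decidable. A positive answer would give an algorithm for the equivalence of unambiguous grammars. Over the rational numbers, the same question is known as the multiplicity equivalence problem, and it is open as well~\cite{fjkw}.

Three lines of earlier work are relevant. Firstly, one can substitute numbers or matrices for the letters. This goes back to Semenov~\cite{semenov}, and the best complexity bounds are due to Balaji et al.~\cite{balaji}. As Makarov~\cite{makarov1966} explains, the method stops short of the general problem, because matrices of a fixed size satisfy polynomial identities.

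Secondly, one can do linear algebra in a skew field. This is how Harju and Karhum\"aki~\cite{hk} decided the equivalence of deterministic multitape automata.

Finally, one can look for a complete proof system, as S\'enizergues~\cite{senizergues} did for deterministic pushdown automata. Inequivalence is always witnessed by a string, so it is enough to find finite witnesses of equivalence.

This paper brings the last two approaches together for arbitrary grammars. The power series described by a grammar are known to lie in a skew field~\cite{cohn}. However, we do not know how to confirm that two of them are equal. The identities that can be \emph{derived} from the grammar are easy to enumerate, but they define a different algebra, and an algebra given by generators and relations usually has no reason to admit any linear algebra.

The main result is Theorem~\ref{main}: the algebra of derivable identities is a \emph{semifir}, for every grammar over every field. A derivation may use the equations of the grammar, the ring axioms and Arden's rule, which says that a proper one-sided linear system has exactly one solution. As a consequence, every grammar has a ``most general solution'' in a skew field, which satisfies the derivable identities and no others. Moreover, cancelling a nonzero factor and taking the quotient by a letter never lead outside the derivable identities. The commutative analogue is the fact that the local ring of a smooth point is a domain. The usual proof of that fact relies on Krull's intersection theorem, which is false in our setting (Example~\ref{exotic}).

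The rest of the paper concerns the identities that are true but not derivable. Theorem~\ref{conormal} describes them, modulo products of two such identities, in terms of the contexts of nonterminals. Theorem~\ref{certificate} gives finite certificates in which such products are harmless.

I should say plainly that this falls short of the original goal. I do not prove that every true identity has a certificate, so the emptiness and equivalence problems remain open. The missing statement is Conjecture~\ref{conj}.

\section{Basics}\label{basics}

Apart from the two theorems quoted in this section, the main proofs use only textbook algebra: Nakayama's lemma, the functor $\Tor$ and the equational criterion of flatness.

Fix a field $K$ and a finite alphabet $\Sigma$. The sign $\otimes$ without a subscript denotes the tensor product over $K$. Let $\Ser$ be the ring of formal power series in the noncommuting variables from $\Sigma$. For a series $f$, let $\ord f$ be the length of the shortest string with a nonzero coefficient in $f$, with $\ord 0 = \infty$. For $K = \F$, a series is a language, addition is the symmetric difference and multiplication is the GF(2)-concatenation.

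\begin{defn}\label{def_grammar}
A \emph{$K$-grammar} with the nonterminals $N = \{Y_1, \ldots, Y_n\}$ is a system of equations $Y_j = P_j$, where $1 \leqslant j \leqslant n$. Here each $P_j \in K\langle \Sigma \cup N\rangle$ is a noncommutative polynomial in which neither the empty string nor a single nonterminal occurs as a monomial.
\end{defn}

\begin{oldtheorem}[{\cite[Theorem IV.1.1]{salomaa}}]\label{unique}
A $K$-grammar has exactly one solution in series from $\Ser$ with zero constant terms.
\end{oldtheorem}

A GF(2)-grammar in Chomsky normal form is an $\F$-grammar, and the solution consists of the languages of its nonterminals. Two unambiguous grammars in Chomsky normal form can be written side by side as one $K$-grammar, over any field $K$. They are equivalent if and only if the two initial symbols have the same series.

\begin{defn}[\cite{cohn}]
A nonzero ring is a \emph{semifir} if each of its finitely generated left ideals is a free module of unique rank.
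\end{defn}

\begin{oldtheorem}[{Cohn~\cite[Sections 2.3 and 7.5]{cohn}}]\label{cohn_thm}
The definition of a semifir is left-right symmetric, and a semifir has no zero divisors. Every semifir $R$ embeds in a skew field $U$ with the following property. The rank over $U$ of a matrix with entries in $R$ is the least $k$ such that this matrix is a product of a matrix with $k$ columns and a matrix with $k$ rows, both over $R$.
\end{oldtheorem}

The next lemma is standard for commutative rings. Let us check that its proof does not need commutativity.

\begin{lm}\label{flat_free}
Let $R$ be a local ring with the maximal ideal $\m$, and let $M$ be a finitely generated flat left $R$-module. If the images of $x_1, \ldots, x_k \in M$ form a basis of $M/\m M$, then $x_1, \ldots, x_k$ form a basis of $M$. The same holds for right modules.
\end{lm}
\begin{proof}
These elements generate $M$ by Nakayama's lemma. We show by induction on $k$ that any $k$ elements that are independent modulo $\m M$ are independent over $R$. The case $k = 0$ is trivial.

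Let $\sum_i a_i x_i = 0$. By flatness, there are $y_j \in M$ and $b_{ij} \in R$ such that $x_i = \sum_j b_{ij} y_j$ for all $i$ and $\sum_i a_i b_{ij} = 0$ for all $j$. As $x_k \notin \m M$, some $b_{kj}$ is invertible. Hence, $a_k = \sum_{i<k} a_i c_i$, where $c_i = -b_{ij} b_{kj}^{-1}$. Then $\sum_{i<k} a_i (x_i + c_i x_k) = 0$. The $k-1$ elements $x_i + c_i x_k$ are independent modulo $\m M$. So $a_i = 0$ for $i < k$, and therefore $a_k = 0$.
\end{proof}

\section{The Algebra of a Grammar}\label{section_algebra}

Fix a $K$-grammar and put $r_j = Y_j - P_j$. Let
\begin{equation*}
A = K\langle \Sigma \cup N \rangle / (r_1, \ldots, r_n).
\end{equation*}
Sending all letters and nonterminals to zero defines a homomorphism $\varepsilon \colon A \to K$, the \emph{constant term}. Call a square matrix $\sigma$ over $A$ \emph{regular} if $\varepsilon(\sigma)$ is invertible. Arden's rule says that the systems $\sigma x = v$ and $x \sigma = u$ have unique solutions for a regular $\sigma$. That is, it says that regular matrices are invertible.

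\begin{defn}
The \emph{algebra of the grammar} is the ring $R$ obtained from $A$ by adjoining, for every regular matrix $\sigma$, the entries of a new matrix $\sigma^{-1}$ and the relations $\sigma \sigma^{-1} = \sigma^{-1} \sigma = 1$.
\end{defn}

This is a universal localization in the sense of Cohn. Any homomorphism from $A$ that makes the regular matrices invertible extends to $R$ in a unique way. In particular, $\varepsilon$ extends to $R$, and the solution from Theorem~\ref{unique} defines a homomorphism $\pi \colon R \to \Ser$. An identity $f = 0$, with $f \in R$, is called \emph{derivable} if it holds in $R$, and \emph{true} if $\pi(f) = 0$. If $K$ is a computable field, then $R$ has a recursive presentation, so the derivable identities can be enumerated.

\begin{lm}\label{local}
The ring $R$ is local, with the maximal ideal $\m = \ker \varepsilon$. As a right ideal, $\m$ is generated by $\Sigma \cup N$.
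\end{lm}
\begin{proof}
Consider the elements $u \sigma^{-1} v$, where $u$ is a row over $A$, $v$ is a column over $A$ and $\sigma$ is regular. They include all generators of $R$. They are closed under addition, by taking block diagonal matrices, and under multiplication, because
\begin{equation*}
u \sigma^{-1} v \cdot u' \sigma'^{-1} v' =
\begin{pmatrix} u & 0 \end{pmatrix}
\begin{pmatrix} \sigma & -v u' \\ 0 & \sigma' \end{pmatrix}^{-1}
\begin{pmatrix} 0 \\ v' \end{pmatrix}.
\end{equation*}
So every $g \in R$ has this form. If $\varepsilon(g) \neq 0$, then the matrix $\left(\begin{smallmatrix} \sigma & v \\ u & 0 \end{smallmatrix}\right)$ is regular. Hence, its Schur complement $-g$ is invertible in $R$, which proves the first statement.

Let $\m'$ be the right ideal generated by $\Sigma \cup N$. It contains the image of every element of $A$ with zero constant term. We have
\begin{equation*}
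\sigma^{-1} = \varepsilon(\sigma)^{-1} - \varepsilon(\sigma)^{-1} (\sigma - \varepsilon(\sigma)) \sigma^{-1}.
\end{equation*}
Therefore, $g \equiv \varepsilon(u) \sigma^{-1} v \equiv \varepsilon(u) \varepsilon(\sigma)^{-1} v \equiv \varepsilon(g)$ modulo $\m'$. Thus $\m' = \m$.
\end{proof}

Next, we record the contexts in which the symbols occur in the equations. Let $V$ be the vector space with the basis $[z]$, for $z \in \Sigma \cup N$. Let $W$ be the vector space with the basis $[r_1], \ldots, [r_n]$. We write $f [z] g$ for the element $f \otimes [z] \otimes g$ of the free bimodule $R \otimes V \otimes R$, and similarly for $W$.

For a string $z_1 \cdots z_k$ over $\Sigma \cup N$, mark one position in all possible ways:
\begin{equation*}
D(z_1 \cdots z_k) = \sum_{i=1}^{k} z_1 \cdots z_{i-1} \, [z_i] \, z_{i+1} \cdots z_k .
\end{equation*}
Extend $D$ to polynomials by linearity. Now define the bimodule homomorphisms
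\begin{equation}\label{complex}
R \otimes W \otimes R \xrightarrow{\;J\;} R \otimes V \otimes R \xrightarrow{\;\delta\;} R \otimes R \xrightarrow{\;\mu\;} R
\end{equation}
by the formulas $J[r_j] = D(r_j)$, $\delta[z] = z \otimes 1 - 1 \otimes z$ and $\mu(f \otimes g) = fg$. For each polynomial $p$, the sum $\delta D(p)$ telescopes to $p \otimes 1 - 1 \otimes p$. Hence, $\delta J = 0$, and $\delta$ is defined on the cokernel of $J$. Denote this cokernel by $\Omega$.

The following lemma is a case of the theory of universal derivations of Bergman and Dicks~\cite{bergman_dicks}.

\begin{lm}\label{exact}
The sequence $0 \to \Omega \xrightarrow{\delta} R \otimes R \xrightarrow{\mu} R \to 0$ is exact, and it splits as a sequence of right modules.
\end{lm}
\begin{proof}
Make $R \oplus \Omega$ a ring by putting $(f, \omega)(f', \omega') = (ff', f\omega' + \omega f')$. The substitution $z \mapsto (z, [z])$ sends $r_j$ to $(r_j, D(r_j)) = 0$, so it defines a homomorphism $A \to R \oplus \Omega$. The ideal $\Omega$ has square zero. Therefore, a matrix over $R \oplus \Omega$ is invertible whenever its $R$-part is, and the homomorphism extends to $R$. Its first component is the identity, by uniqueness. Its second component is then a derivation $R \to \Omega$ that sends $z$ to $[z]$. We denote it by $D$ as well.

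The derivations $g \mapsto \delta D(g)$ and $g \mapsto g \otimes 1 - 1 \otimes g$ agree on $\Sigma \cup N$. The value of a derivation on $\sigma^{-1}$ is determined by its value on $\sigma$, so they agree on $R$. Define a homomorphism of right modules $s \colon R \otimes R \to \Omega$ by $s(f \otimes g) = D(f) g$. Then
\begin{equation*}
s \delta (f[z]g) = D(fz) g - D(f) z g = f[z]g, \qquad
\delta s (f \otimes g) = f \otimes g - 1 \otimes fg.
\end{equation*}
By the first equality, $\delta$ is a split injection. By the second, its image contains the kernel of $\mu$. Finally, $\mu \delta = 0$ and $\mu$ is onto.
\end{proof}

\subsection{The Main Result}

Let $M$ be a right $R$-module and $M'$ be a left $R$-module. By tensoring $J$ with $M$ on the left and with $M'$ on the right, we get a linear map
\begin{equation*}
J_{M, M'} \colon M \otimes W \otimes M' \to M \otimes V \otimes M'.
\end{equation*}
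The next lemma is the heart of the proof. For power series, it would follow by looking at the shortest strings. In an arbitrary module there are no shortest strings. We use instead the fact that every tensor has finite rank.

\begin{lm}\label{key}
The map $J_{M, M'}$ is injective for all $M$ and $M'$.
\end{lm}
\begin{proof}
Let $t$ be in the kernel. Identify $M \otimes W \otimes M'$ with $M \otimes (M')^n$. We will use only those components of $J_{M,M'}(t)$ in which the marked symbol is a nonterminal. These also form an element of $M \otimes (M')^n$.

The summand $Y_j$ of $r_j$ contributes the identity map. Now consider a monomial of $P_j$ with the coefficient $c$, and an occurrence of $Y_k$ in it, so that the monomial is $u Y_k v$. This occurrence sends a tensor $x \otimes x'$ in the $j$-th component to $-c \cdot xu \otimes vx'$ in the $k$-th component. Split the occurrences into those with a nonempty $u$ and those with the empty $u$. We obtain
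\begin{equation*}
t = \Phi(t) + \Psi(t),
\end{equation*}
where $\Phi$ collects the former occurrences and $\Psi$ collects the latter ones.

If $u$ is empty, then $v$ is not, by Definition~\ref{def_grammar}. So $\Psi = \mathrm{id}_M \otimes B$ for an $n \times n$ matrix $B$ with entries in $\m$, which acts on the columns $(M')^n$. As $R$ is local, the matrix $1 - B$ is invertible, and
\begin{equation}\label{fixed}
t = \left(\mathrm{id}_M \otimes (1 - B)^{-1}\right) \Phi(t).
\end{equation}

Let $E$ be the smallest $K$-subspace of $M$ such that $t \in E \otimes (M')^n$. It is finite-dimensional. Every summand of $\Phi$ multiplies the left tensor factor by some $u \in \m$. The other operator in~\eqref{fixed} does not change the left factor. So the right-hand side of~\eqref{fixed} lies in $E\m \otimes (M')^n$, and the minimality of $E$ gives $E \subseteq E\m$.

Thus the finitely generated module $ER$ satisfies $ER = (ER)\m$. By Nakayama's lemma, it is zero. Hence, $t = 0$.
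\end{proof}

\begin{thm}\label{main}
Let $K$ be a field, and let $R$ be the algebra of any $K$-grammar. Then $\Tor_2^R(M, M') = 0$ for all modules $M$ and $M'$. Every one-sided ideal of $R$ is flat, and $R$ is a semifir.
\end{thm}
\begin{proof}
Let $M'$ be a left module. By Lemma~\ref{exact}, the sequence
\begin{equation*}
0 \to \Omega \otimes_R M' \to R \otimes M' \to M' \to 0
\end{equation*}
is exact. The tensor product is right exact, so $\Omega \otimes_R M'$ is the cokernel of $J_{R, M'}$. This map is injective by Lemma~\ref{key}. We get a resolution of $M'$ by free left modules:
\begin{equation}\label{resolution}
0 \to R \otimes W \otimes M' \to R \otimes V \otimes M' \to R \otimes M' \to M' \to 0 .
\end{equation}
It follows that $\Tor_2^R(M, M')$ is the kernel of $J_{M, M'}$, which is zero by Lemma~\ref{key} again.

If $\mathfrak a$ is a left ideal, then $\Tor_1^R(M, \mathfrak a) = \Tor_2^R(M, R/\mathfrak a) = 0$ for all $M$. So $\mathfrak a$ is flat, and right ideals are flat for the same reason. If $\mathfrak a$ is finitely generated, then it is free by Lemma~\ref{flat_free}. Its rank is unique, because it equals $\dim_K \mathfrak a / \m \mathfrak a$.
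\end{proof}

\subsection{Using Theorem~\ref{main}}

Theorems~\ref{main} and~\ref{cohn_thm} immediately give the following.

\begin{cor}\label{field}
Every $K$-grammar has a solution in a skew field in which all regular matrices are invertible, and an identity $f = 0$, with $f \in R$, holds for this solution if and only if it is derivable. In particular, if $fg = 0$ is derivable, then $f = 0$ or $g = 0$ is derivable.
\end{cor}

Equivalence algorithms for automata usually proceed by removing the first letter from both sides of an equation. This operation was not included in the definition of $R$, but it turns out to be available.

\begin{cor}\label{quotients}
Every $g \in R$ can be written in exactly one way as
\begin{equation}\label{expansion}
g = \varepsilon(g) + \sum_{a \in \Sigma} a \cdot g_a, \qquad g_a \in R.
\end{equation}
\end{cor}
\begin{proof}
The right ideal $\m$ is finitely generated by Lemma~\ref{local} and flat by Theorem~\ref{main}. The space $\m / \m^2$ is spanned by $\Sigma \cup N$. Modulo $\m^2$, each nonterminal $Y_j = P_j$ is a linear combination of letters. The letters are independent modulo $\m^2$, because all series in $\pi(\m^2)$ have order at least $2$. By Lemma~\ref{flat_free}, the letters form a basis of the right module $\m$.
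\end{proof}

Let us call $g_a$ the \emph{quotient} of $g$ by $a$, and define the quotient by a string by $g_{wa} = (g_w)_a$. Applying $\pi$ to~\eqref{expansion} shows that $\pi(g_w)$ is the usual left quotient of the series $\pi(g)$. In particular, $\varepsilon(g_w)$ is the coefficient of $w$ in $\pi(g)$.

\section{True Identities}\label{section_true}

Let $I = \ker \pi$ be the ideal of true identities, and identify $S = R/I$ with a subring of $\Ser$. The emptiness and equivalence problems ask whether a given element belongs to $I$.

\begin{lm}\label{kernel}
The ideal $I$ is closed under quotients, $I = \m I$, and $I = \bigcap_{k} \m^k$.
\end{lm}
\begin{proof}
The quotients of the zero series are zero, which is the first statement. Then~\eqref{expansion} gives $I = \m I$, and so $I \subseteq \m^k$ for all $k$. Conversely, the series in $\pi(\m^k)$ have order at least $k$.
\end{proof}

\subsection{The Linear Part}

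Let $\widehat W$ be the space of all formal, possibly infinite, linear combinations of the strings $u [r_j] v$ with $u, v \in \Sigma^*$. Define $\widehat V$ in the same way, using the strings $u [z] v$. These spaces contain $S \otimes W \otimes S$ and $S \otimes V \otimes S$, respectively. The formulas for $J$ and $\delta$ make sense on them, if each unmarked nonterminal is replaced by its series. The values of $\delta$ are then formal combinations of pairs of strings. Put
\begin{equation*}
\C = \{\, c \in \widehat W \mid J c \in S \otimes V \otimes S \,\}.
\end{equation*}
Informally, $\C$ consists of the combinations of contexts that telescope to a finite expression when the rules are applied inside them. It is an $S$-bimodule that contains $S \otimes W \otimes S$.

\begin{thm}\label{conormal}
The map $J$ is a bijection from $\C$ onto the kernel $Z$ of the map $\delta \colon S \otimes V \otimes S \to S \otimes S$. There is an isomorphism of $S$-bimodules
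\begin{equation*}
I / I^2 \;\cong\; \C \,/\, (S \otimes W \otimes S).
\end{equation*}
\end{thm}
\begin{proof}
Let $J_N$ be the part of $J \colon \widehat W \to \widehat V$ in which a nonterminal is marked. Once $[r_j]$ is identified with $[Y_j]$, the map $J_N$ is the identity minus an operator that increases the length of each string. So $J_N$ is bijective, and $J$ is injective. Also, $J\C \subseteq Z$, because $\delta J = 0$.

Let $t \in Z$. Choose $c \in \widehat W$ so that only letters are marked in $t - Jc$. Then $\delta(t - Jc) = 0$. For a string $w \in \Sigma^*$, the map $\delta$ sends $w$ with its $i$-th letter marked to the difference of two cuts of $w$, after this letter and before it. These $|w|$ differences are linearly independent, and different strings have different cuts. Hence, $t = Jc$, which proves the first statement.

Now compute $\Tor_1^R(S, S)$ in two ways. The sequence $0 \to I \to R \to S \to 0$ gives $I/I^2$. The resolution~\eqref{resolution} gives $Z / J(S \otimes W \otimes S)$. Both identifications respect the bimodule structure.
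\end{proof}

By Theorem~\ref{conormal}, the bimodule $I/I^2$ is finitely generated if and only if $Z$ is. There is no difficulty as long as the contexts on one of the two sides come from a fixed finite set.

\begin{thm}\label{one_sided}
Let $E \subseteq S$ be a finite-dimensional $K$-subspace. Then the left $S$-module $Z \cap (S \otimes V \otimes E)$ is free of rank at most $(|\Sigma| + n) \dim E$.
\end{thm}
\begin{proof}
This is the usual argument with Cohn's inverse weak algorithm~\cite{cohn}. The left module $F = S \otimes V \otimes E$ is free of rank $(|\Sigma| + n) \dim E$. Put $Z' = Z \cap F$.

Suppose that $t = \sum_a a t_a$ belongs to $Z'$, where $t_a \in F$. Then $\sum_a a \, \delta(t_a) = 0$ in the free module $S \otimes S$, and so $\delta(t_a) = 0$ for all $a$. Therefore, $Z' \cap \m F = \m Z'$, and $Z'/\m Z'$ is a subspace of $F / \m F$.

Lift a basis of this subspace to $Z'$. As $S$ is local, the lifts extend to a basis of $F$. So $F = F_0 \oplus F_1$, where $F_0$ is freely generated by the lifts, and $Z' = F_0 \oplus (Z' \cap F_1)$. The second summand is equal to its own product with $\m$. Hence, it lies in $\bigcap_k \m^k F = 0$.
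\end{proof}

\subsection{Finite Certificates}

Theorem~\ref{conormal} ignores the products of two true identities. In a proof by a shortest counterexample such products do little harm, because their counterexamples are about twice as long. This is the same effect as the quadratic convergence of Newton's method.

For a finite set $G \subseteq \m$, denote by $(G)$ the two-sided ideal that it generates. Let $G_\ell$ be the set of all quotients $g_w$ with $g \in G$ and $|w| \leqslant \ell$.

\begin{defn}
A pair $(G, \ell)$ is a \emph{certificate} if $g_a \in (G) + (G_\ell)^2$ for all $g \in G$ and $a \in \Sigma$.
\end{defn}

\begin{thm}\label{certificate}
Let $(G, \ell)$ be a certificate. If $G \not\subseteq I$, then, for some $g \in G$, a string of length less than $2\ell$ has a nonzero coefficient in $\pi(g)$.
\end{thm}
\begin{proof}
Let $t$ be the least value of $\ord \pi(g)$ over $g \in G$. Then $1 \leqslant t < \infty$, and $\ord \pi(g_a) = t - 1$ for some $g \in G$ and $a \in \Sigma$. The elements of $(G)$ have series of order at least $t$. The elements of $(G_\ell)^2$ have series of order at least $2(t - \ell)$. Hence, $t - 1 \geqslant 2(t - \ell)$, that is, $t < 2\ell$.
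\end{proof}

Without the summand $(G_\ell)^2$, a certificate is a self-proving set of equations, of the kind used by S\'enizergues~\cite{senizergues}.

Let $K$ be computable, and let $f \in R$ be given. Consider the procedure that runs two searches in parallel. The first one looks for a string with a nonzero coefficient in $\pi(f)$. The second one looks for a certificate $(G, \ell)$ with $f \in G$, such that the series of all elements of $G$ have order at least $2\ell$. The certificates can be enumerated, because the equalities in $R$ can be enumerated, and the quotients can be found by searching for the expansion~\eqref{expansion}. By Theorem~\ref{certificate}, the procedure never gives a wrong answer.

\begin{cor}\label{halts}
The procedure halts for every $f \in R$ if the grammar has the following two properties.
\begin{enumerate}
\item The bimodule $\C$ is finitely generated.
\item There is a finite set $H \subseteq I$ such that the quotients $h_w$, with $h \in H$ and $w \in \Sigma^*$, generate $I$ as a two-sided ideal.
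\end{enumerate}
Both properties hold if $I$ is a finitely generated two-sided ideal.
\end{cor}
\begin{proof}
If $f \notin I$, then the first search succeeds. Let $f \in I$. By Theorem~\ref{conormal} and the first property, there is a finite set $G \subseteq I$ with $I = (G) + I^2$. Add $f$ and $H$ to it. Each of the finitely many quotients $g_a$ lies in $I$, so it is an element of $(G)$ plus a finite sum of products of two elements of $I$. By the second property, all these factors lie in $(G_\ell)$ for a large enough $\ell$. So the second search succeeds.

If $I$ is finitely generated, then the second property is clear, and the first one follows from Theorem~\ref{conormal}.
\end{proof}

\begin{ex}
Let $\Sigma = \{a\}$, and let $I'$ be the ideal generated by the commutators $zz' - z'z$ for $z, z' \in \Sigma \cup N$. Then $I' \subseteq I$, because $K[[a]]$ is commutative. By Cramer's rule, $R/I'$ is a quotient of the commutative ring $K[a, Y_1, \ldots, Y_n]$ localized at the origin. So it is a Noetherian local ring, and Krull's theorem together with Lemma~\ref{kernel} gives $I \subseteq I'$. Thus $I$ is finitely generated for every unary grammar.
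\end{ex}

\section{Are the Converse Statements True?}\label{converse}

Every derivable identity is true. If the converse held, then Theorem~\ref{main} would be a statement about power series, and the equivalence problem would be decidable by enumeration. However, the converse already fails for a unary linear grammar with one nonterminal.

\begin{ex}\label{exotic}
Consider the grammar $Y = aa + aYa$ and the element $g = aY - Ya$. The identity $g = 0$ is true. In $R$, we have $g = aga$, so $g_a = ga$, and $(\{g\}, 0)$ is a certificate.

Let us show that this identity is not derivable. Let $O \subseteq K(a)$ be the ring of rational functions without a pole at zero. Make $B = K(a)$ an $O$-bimodule, so that $p(a) \in O$ acts on the left as multiplication by $p(a)$ and on the right as multiplication by $p(1/a)$. The ring $O \oplus B$, multiplied as in the proof of Lemma~\ref{exact}, is local with the residue field $K$. Send
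\begin{equation*}
a \mapsto (a, 0), \qquad Y \mapsto \left( \frac{a^2}{1 - a^2}, \; 1 \right).
\end{equation*}
The equation of the grammar holds, and the regular matrices become invertible. So we get a homomorphism $R \to O \oplus B$. It sends $g$ to $(0, a - 1/a) \neq 0$.
\end{ex}

In particular, $\bigcap_k \m^k$ may be nonzero. The same example shows that Theorem~\ref{main} cannot be strengthened in two natural ways.

Firstly, the ideals that are not finitely generated do not have to be free. Indeed, $I = \m I \neq 0$, and a nonzero free module cannot satisfy this equality.

Secondly, it matters that there is exactly one equation for each nonterminal. Add the true equation $g^2 = 0$ to the algebra from Example~\ref{exotic}. It holds in $O \oplus B$, so $g$ survives in the new algebra and becomes a zero divisor.

Arden's rule cannot be dropped either. For the grammar $Y = YY$, the algebra $A$ has the zero divisors $Y$ and $1 - Y$.

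I do not know any grammar that violates the hypotheses of Corollary~\ref{halts}, and I could not prove that there is none.

\begin{conjecture}\label{conj}
Every $K$-grammar has the two properties from Corollary~\ref{halts}.
\end{conjecture}

For $K = \F$, the conjecture implies that the emptiness of GF(2)-grammars is decidable. For any one computable field, it implies that the equivalence of unambiguous grammars is decidable.

\section{Conclusion}\label{conclusion}

The proof of Theorem~\ref{main} uses very little about the grammar. It needs one equation for each nonterminal and a nonempty context around each nonterminal in each rule. The ambiguity of the grammar and the characteristic of the field play no role.

The limits of the argument are also clear. It controls one-sided ideals, whereas the true identities form a two-sided ideal. Theorem~\ref{one_sided} gives a finite basis when the right contexts are fixed, but it does not bound the right contexts that are needed. Linear algebra over $S \otimes S^{\mathrm{op}}$ would be required for that.

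\paragraph{Most recent related work}
Lemma~\ref{key} has relatives in group theory. Strebel~\cite{strebel} lifted the injectivity of a map of free modules from the augmentation to the group ring. Jaikin-Zapirain and Linton~\cite{jaikin_linton} bounded weak dimensions by showing that such maps stay injective on tensor products. The group-theoretic counterpart of the algebra $S$ is a finitely generated parafree group. Proofs of the parafree conjecture, and of the embedding of the acyclic closure of a free group in its completion, have just appeared~\cite{parafree, pronilpotent}. On the other hand, Ionin and Mikhailov~\cite{ionin} showed that the direct analogue of the parafree conjecture fails for associative algebras. None of these results is used above.

\paragraph{Future research}
The main task is Conjecture~\ref{conj}. For series defined with commutative products, the corresponding finiteness comes from Hilbert's basis theorem~\cite{clemente}. For concatenation, the recent results on parafree groups look like the closest guide, although I do not see how to transfer them to grammars. A smaller question is whether the derivable identities of a grammar form a decidable set. By Corollary~\ref{field}, this is a word problem inside a skew field.

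\end{document}
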